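\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\st}{\mathrm{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
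\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Flocking with rough kernels and non-compact data]{On flocking in kinetic alignment models with rough kernels and non-compact data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q83, 35B40}

\begin{abstract}
We prove the Cucker-Smale flocking theorem for weak solutions of kinetic alignment models whose rough communication kernel dominates an arbitrary non-increasing function with heavy tail. For compactly supported data we obtain the Ha-Liu bounds with their exact constants. For conservative kernels we remove the compactness assumption: every weak solution with finite first velocity moment converges to a flock in a moving frame. If the kernel is comparable to $\jap{x-y}^{-\beta}$, $\beta<1$, the spatial moment of order $q>1$ stays bounded if and only if the data have $q$ moments in $x$ and $q/(1-\beta)$ moments in $v$. The main tool is a hierarchy of Lyapunov functionals built from diameters of random samples of the flock. For the rough Motsch-Tadmor model we prove exponential flocking from all data with finite first moment.
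\end{abstract}

\maketitle

\section{Introduction}

A guiding principle of collective dynamics says that a group flocks once its long range communication is strong enough, whatever the details of that communication. For the Cucker-Smale system \cite{CS,HT}
\[
\dot x_i=v_i,\qquad \dot v_i=\sum_j m_j\phi(|x_i-x_j|)(v_j-v_i)
\]
this principle was given an exact form by Ha and Liu \cite{HL}. If $\phi$ is non-increasing, and $D$ and $A$ are the diameters of the flock in position and in velocity, then
\begin{equation}\label{e:HL}
A+\Phi(D),\qquad \Phi(r)=\int_0^r\phi(s)\dd s,
\end{equation}
does not increase in time. So, under the heavy tail condition
\begin{equation}\label{e:heavy}
\int_0^\infty\phi(r)\dd r=\infty,
\end{equation}
$D$ stays bounded and $A$ decays exponentially. Analogous results are known for the normalized model of Motsch and Tadmor \cite{MT} and for the Vlasov-alignment equation
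\begin{equation}\label{e:VA}
\partial_t\mu+v\cdot\nabla_x\mu+\nabla_v\cdot(\cA(\mu)\mu)=0,\qquad
\cA(\mu)(x,v)=\int_{\R^{2n}}\phi_\rho(x,x')(v'-v)\dd\mu(x',v'),
\end{equation}
where $\rho$ is the $x$-marginal of $\mu$, see \cite{CFRT,Shv-EA}. The kinetic theory rests on two assumptions that are foreign to the principle: the kernel is regular and the support is compact.

The first assumption was removed by Shvydkoy \cite{Shv}. He proved flocking for all weak solutions with compactly supported data, for kernels of Schur class satisfying $\phi_\rho(x,y)\geq\lambda\jap{x-y}^{-\beta}$, $\beta\leq1$. Under the general condition \eqref{e:heavy} his barrier method gives $A(t)=o(1)$, with no rate and no bound on $D$, see the last remark of \cite[Section 3]{Shv}.

The second assumption has been relaxed for regular kernels. Here \eqref{e:HL} is infinite, and one asks for \emph{weak flocking}: the velocity variance tends to zero and the spatial variance stays bounded. Data with unbounded positions and bounded velocities were studied in \cite{WX,HWX}. Ha and Wang \cite{HW1} treated fully non-compact data for power-law kernels with $\beta<1$ under polynomial or exponential moment conditions, and the case $\beta=1$ for bounded velocities. Markou \cite{Mar} lowered the requirements for $0<\beta<1$ to two moments in $x$ and $m>2/(1-\beta)$ moments in $v$, leaving open whether the strict inequality is needed in general dimension. For the Motsch-Tadmor model with a monotone log-Lipschitz kernel of power type, Ha and Wang \cite{HW2} proved exponential flocking from data with $p\geq2$ moments.

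The purpose of this paper is to remove both assumptions and to reach the full range \eqref{e:heavy}. We suppose that
\begin{equation}\label{e:below}
\phi_\rho(x,y)\geq\phi(|x-y|),\qquad \rho\otimes\rho\text{-a.e.},
\end{equation}
for a non-increasing $\phi:[0,\infty)\to[0,\infty)$, and establish the following results for weak solutions of \eqref{e:VA}.

\smallskip
$\bullet$ (Cucker-Smale Theorem for General Heavy Tails) For every kernel of Schur class and compactly supported data, the functional \eqref{e:HL} is non-increasing. Under \eqref{e:heavy},
\[
D(t)\leq\bar D,\qquad A(t)\leq A(0)e^{-\phi(\bar D)t},\qquad\text{where }\int_{D(0)}^{\bar D}\phi(r)\dd r=A(0).
\]
Both constants are optimal. See Theorem~\ref{t:compact}.

$\bullet$ (Unconditional Flocking) Let the kernel be conservative, for instance symmetric, and let \eqref{e:heavy} hold. Assume of the data only that $\int|v|\dd\mu_0<\infty$, so that the mean velocity $\bar v$ is defined. Then there are a curve $\zeta(t)=t\bar v+o(t)$ and a probability measure $\rho_\infty$ such that
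\[
(x-\zeta(t),v)\#\mu(t)\longrightarrow\rho_\infty\otimes\delta_{\bar v}.
\]
No upper bound on the kernel and no spatial moment is required. See Theorem~\ref{t:flock}, which is our main result.

$\bullet$ (Exact Moment Condition) Let the kernel be conservative and comparable to $\jap{x-y}^{-\beta}$, $0\leq\beta<1$. Then for every $q>1$ and in every dimension,
\[
\sup_{t\geq0}\int|x-t\bar v|^q\dd\rho(t)<\infty\quad\Longleftrightarrow\quad\int\big(|x|^q+|v|^{q/(1-\beta)}\big)\dd\mu_0<\infty .
\]
In particular, weak flocking holds at the endpoint $m=2/(1-\beta)$ excluded in \cite{Mar}, and it fails for every datum without that moment. See Theorem~\ref{t:exact}, which also has a version for $\beta=1$.

$\bullet$ (Motsch-Tadmor Model) If the defining kernel is measurable and comparable to $\jap{x}^{-\beta}$, $0\leq\beta\leq1$, then every weak solution with finite first moment flocks exponentially fast. See Theorem~\ref{t:MT}.

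$\bullet$ (Existence of Weak Solutions) The rough Cucker-Smale and Motsch-Tadmor models have global weak solutions for all $L^1$ data in the classes above. See Theorem~\ref{t:exist}.

\smallskip
The main new idea is to measure the flock on random samples. Let $D_N$ and $A_N$ be the diameters, in position and in velocity, of $N$ agents drawn independently from $\mu(t)$. We show that for conservative kernels each of the quantities
\begin{equation}\label{e:LN}
\cL_N=\E\Big[A_N+\frac{N-1}{N+1}\,\Phi(D_{N+1})\Big],\qquad N\geq2,
\end{equation}
is a Lyapunov functional. The first member gives unconditional flocking, the limit $N\to\infty$ is \eqref{e:HL}, and the whole hierarchy controls the tails of the flock.

In Section~\ref{s:app} we list further models covered by these results. We also show that, without compact support, the Schur bounds alone do not imply alignment, even if $\phi_\rho\geq1$.

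\subsection{Notation}
We work on $\R^n$ and write $\jap{x}=(1+|x|^2)^{1/2}$. By $\cP$ we denote the Borel probability measures, by $\cP_q$ those with finite $q$-th moment, and by $W_q$ the Wasserstein distance. The diameters of $\supp\rho(t)$ and of the support $\supp_v\mu(t)$ of the $v$-marginal are $D(t)$ and $A(t)$. Dots denote time derivatives and primes denote independent copies. The constants $c,C>0$ may change from line to line and are never random.

\section{Communication protocols}

\subsection{Kernel, strength, tail}
As in \cite{Shv-EA,Shv}, a protocol assigns to each admissible density $\rho$ a Borel kernel $\phi_\rho:\R^n\times\R^n\to[0,\infty]$. We use the convention $0\cdot\infty=0$. The strength and the adjoint strength are
\[
\st_\rho(x)=\int\phi_\rho(x,y)\dd\rho(y),\qquad \st^*_\rho(y)=\int\phi_\rho(x,y)\dd\rho(x).
\]
Along a solution we will use one of the following two conditions.
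\begin{itemize}
\item[(S)] \emph{Schur class}: for each $T$ there is $S_T$ such that $\st_{\rho(t)},\st^*_{\rho(t)}\leq S_T$, $\rho(t)$-a.e., for $t\leq T$.
\item[(C)] \emph{Conservative}: either $\phi_\rho$ is symmetric, or $\phi_\rho\in L^1(\rho\otimes\rho)$ and $\st_\rho=\st_\rho^*$, $\rho$-a.e.
\end{itemize}
The bound \eqref{e:below} is assumed throughout, with $\phi\equiv0$ allowed. The function $\Phi$ is Lipschitz, concave and subadditive, and $\Phi(r_2)-\Phi(r_1)\leq\phi(r_1)(r_2-r_1)$. Hence, for any absolutely continuous $r(t)\geq0$,
\begin{equation}\label{e:chain}
\ddt\Phi(r)\leq\phi(r)|\dot r|\quad\text{a.e.}
\end{equation}

\subsection{Classical examples}
Given a bounded Borel defining kernel $\psi\geq0$, the Cucker-Smale and Motsch-Tadmor protocols are
\begin{align}
\phi_\rho(x,y)&=\psi(x-y),\qquad \psi\text{ even},\tag{CS}\label{CS}\\
\phi_\rho(x,y)&=\frac{\psi(x-y)}{\rho*\psi(x)}.\tag{MT}\label{MT}
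\end{align}
The first satisfies both (S) and (C). The second is not conservative. For it we assume that $\psi$ is power-like, as in \cite{Shv}, and has a heavy tail:
\begin{equation}\label{e:power}
\lambda\jap{x}^{-\beta}\leq\psi(x)\leq\Lambda\jap{x}^{-\beta},\qquad \lambda>0,\quad 0\leq\beta\leq1.
\end{equation}
Peetre's inequality $\jap{x+y}\leq\sqrt2\jap{x}\jap{y}$ and Jensen's inequality give, for $0\leq\beta\leq1$,
\begin{equation}\label{e:peetre}
M_\rho^{-1}\jap{x}^{-\beta}\leq\int\jap{x-y}^{-\beta}\dd\rho(y)\leq M_\rho\jap{x}^{-\beta},\qquad M_\rho=\sqrt2\int\jap{y}\dd\rho(y).
\end{equation}
So, for \eqref{MT} we have
\begin{equation}\label{e:MTschur}
\st_\rho=1,\qquad \phi_\rho(x,y)\leq\frac{\Lambda}{\lambda}M_\rho\jap{x},\qquad \st^*_\rho\leq\frac{\Lambda}{\lambda}M_\rho^2 .
\end{equation}

\section{Kinetic dynamics: weak solutions}

\begin{definition}\label{d:weak}
A narrowly continuous family $\mu(t)\in\cP(\R^{2n})$, $t\geq0$, is a \emph{weak solution} if $\phi_{\rho(t)}(x,y)$ is Borel in $(t,x,y)$, for every $T$ one has
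\begin{equation}\label{e:int}
\sup_{t\leq T}\int|v|\dd\mu<\infty,\qquad \int_0^T\!\!\iint\phi_\rho(x,x')|v-v'|\dd\mu\dd\mu'\dd t<\infty,
\end{equation}
and \eqref{e:VA} holds in the sense of distributions.
\end{definition}

Under (S) the second condition in \eqref{e:int} follows from the first. The global admissible weak solutions of \cite{Shv} are weak solutions in this sense and satisfy (S).

\subsection{Probabilistic representation}
We use Ambrosio's superposition principle in its $L^1$ form, see \cite[Theorem 3.4]{AC}. It states the following. Let $\mu(t)\in\cP(\R^d)$, $0\leq t\leq T$, be a narrowly continuous solution of $\partial_t\mu+\nabla\cdot(\mathbf{b}\mu)=0$, where $\mathbf{b}$ is Borel and $\int_0^T\!\int|\mathbf{b}|\dd\mu\dd t<\infty$. Then there is a probability measure on $C([0,T];\R^d)$, concentrated on absolutely continuous integral curves of $\mathbf{b}$, whose marginal at each time $t$ is $\mu(t)$.

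By \eqref{e:int} this applies to $\mathbf{b}=(v,\cA(\mu))$ on each interval $[j,j+1]$. Gluing the resulting measures along their common marginals $\mu(j)$, we obtain a probability measure $\Sigma$ on curves $(X,V):[0,\infty)\to\R^{2n}$. We fix one such $\Sigma$ and regard $(X,V)$ as a random agent. An independent copy is denoted $(X',V')$. The symbol $\E'$ is the expectation over that copy, and $\E$ is the expectation over all agents involved.

The law of $(X(t),V(t))$ equals $\mu(t)$ as a Borel measure, so it can be tested on integrable Borel functions. Therefore, with no continuity of the kernel, almost surely and for a.e.\ $t$,
\begin{equation}\label{e:char}
\dot X=V,\qquad \dot V=\E'[k\,(V'-V)],\qquad k=\phi_{\rho(t)}(X,X')\geq\phi(|X-X'|).
\end{equation}

\subsection{Comparison principle}
The next lemma extends the weak maximum principle of \cite{Shv}, and like that result it applies Gr\"onwall's Lemma to a positive part. To gain a contraction we first split off the part of the kernel common to all agents, as in Doeblin's argument for Markov chains.

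\begin{lemma}\label{l:comp}
Let $\mu$ be a weak solution satisfying \textup{(S)}. Let $\kappa(t)\geq0$ be a bounded Borel function, and let $\pi\geq0$ be a bounded random variable with $\E\pi=1$. Suppose that $\ell:=k-\kappa\pi'\geq0$ a.e.\ on $[0,T]$, and define $z(t)\in\R^n$ by
\begin{equation}\label{e:z}
\dot z=\kappa\,(\E[\pi V]-z),\qquad z(0)=0.
\end{equation}
Let $\theta$ be a unit vector and $B(t)$ an absolutely continuous random function with $\sup_{t\leq T}\E|B|<\infty$ and
\begin{equation}\label{e:super}
\dot B\geq\E'[\ell\,(B'-B)]-\kappa B,\qquad B(0)\geq\theta\cdot V(0).
\end{equation}
Then almost surely $\theta\cdot(V-z)\leq B$ on $[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{e:char} and \eqref{e:z}, the difference $W=V-z$ solves $\dot W=\E'[\ell(W'-W)]-\kappa W$. So, $w=\theta\cdot W-B$ satisfies $\dot w\leq\E'[\ell(w'-w)]-\kappa w$ and $w(0)\leq0$. Since $0\leq\ell\leq k$, this gives $\ddt w_+\leq\E'[k\,w'_+]$ a.e. Integrating,
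\[
\E w_+(t)\leq\int_0^t\E[\st^*_\rho(X)\,w_+]\dd\tau\leq S_T\int_0^t\E w_+\dd\tau .
\]
As $\E w_+$ is bounded on $[0,T]$, it vanishes. The claim follows by continuity of the curves.
\end{proof}

\subsection{Cucker-Smale theorem for general heavy tails}

\begin{theorem}\label{t:compact}
Let $\mu$ be a weak solution satisfying \textup{(S)} and \eqref{e:below}, with $\supp\mu_0$ compact. Let $\cK$ be the convex hull of $\supp_v\mu_0$. Then there is a curve $z(t)$ such that
\begin{equation}\label{e:shrink}
\supp_v\mu(t)\subset\cK\cap\big(z(t)+\alpha(t)\cK\big),\qquad \alpha(t)=\exp\Big\{-\int_0^t\phi(D(\tau))\dd\tau\Big\},
\end{equation}
and $A+\Phi(D)$ is non-increasing. If $A(0)<\int_{D(0)}^\infty\phi$, which is automatic under \eqref{e:heavy}, then
\[
D(t)\leq\bar D,\qquad A(t)\leq A(0)e^{-\phi(\bar D)t},\qquad\text{where }\int_{D(0)}^{\bar D}\phi=A(0)\text{ and }\phi(\bar D)>0.
\]
\end{theorem}

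\begin{proof}
Let $\theta$ run over a countable dense set of unit vectors, and put $h_\theta=\max_{v\in\cK}\theta\cdot v$. Lemma~\ref{l:comp} with $\kappa=0$ and $B=h_\theta$ shows that $V(t)\in\cK$. Thus the support remains compact and the argument can be restarted at any time. In particular, $A$ is non-increasing and $|D(t)-D(s)|\leq\int_s^tA\dd\tau$ for $s\leq t$.

Next take $\kappa=\phi(D)$ and $\pi=1$. Then $\ell\geq0$, and $B=\alpha(t)h_\theta$ satisfies \eqref{e:super}. This proves \eqref{e:shrink}. Restarting at time $s$ we get $A(\tau)\leq A(s)\exp\{-\int_s^\tau\kappa\}$ for $\tau\geq s$. Together with \eqref{e:chain} this yields
\[
A(t)+\Phi(D(t))-\Phi(D(s))\leq A(t)+\int_s^t\kappa A\dd\tau\leq A(s)\Big(e^{-\int_s^t\kappa}+\int_s^t\kappa(\tau)e^{-\int_s^\tau\kappa}\dd\tau\Big)=A(s).
\]
Finally, $\int_{\bar D}^\infty\phi>0$, so $\phi$ is positive on an interval extending beyond $[0,\bar D]$. Hence $\Phi(D(t))\leq\Phi(\bar D)$ implies $D(t)\leq\bar D$, and then $\alpha(t)\leq e^{-\phi(\bar D)t}$.
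\end{proof}

\begin{remark}(Optimality)
For two agents moving apart on a line with a continuous kernel $\phi_\rho=\phi(|x-y|)$ one has $\dot D=A$ and $\dot A=-\phi(D)A$. So $D(t)\to\bar D$, and $\phi(\bar D)$ is the exact exponential rate.
\end{remark}

\section{Flocking without compact support}

In Sections~\ref{ss:sample}--\ref{ss:exact}, $\mu$ is a weak solution satisfying (C) and \eqref{e:below}. Condition (S) is not assumed.

\subsection{Sampled Lyapunov functionals}\label{ss:sample}
Conservation enters only through the following identity. For a.e.\ $t$ and every Lipschitz $h:\R^n\to\R$,
\begin{equation}\label{e:cons}
\E[k\,(h(V')-h(V))]=0 .
\end{equation}
The integrand is integrable by \eqref{e:int}. If the kernel is symmetric, the integrand is odd under exchange of the two agents. In the other case of (C), the identity follows from $\st_\rho=\st^*_\rho$ for bounded $h$, and then for all Lipschitz $h$ by truncation and dominated convergence. In particular,
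\[
\E V(t)=\bar v:=\int v\dd\mu_0 .
\]

Let $(X_i,V_i)$, $i\geq1$, be independent agents, and set
\[
A_N=\max_{i,j\leq N}|V_i-V_j|,\qquad D_N=\max_{i,j\leq N}|X_i-X_j|,\qquad \bar D_N=\sup_{t\geq0}D_N(t).
\]

\begin{lemma}\label{l:diss}
Let $F:(\R^n)^N\to[0,\infty)$ be convex, with $F(0)=0$ and $F(v_1+w,\dots,v_N+w)=F(v_1,\dots,v_N)$ for all $w\in\R^n$. Write $\bV=(V_1,\dots,V_N)$. Then for $0\leq s\leq t$,
\begin{equation}\label{e:diss}
\E F(\bV(t))+\int_s^t\E[\phi(D_{N+1})F(\bV)]\dd\tau\leq\E F(\bV(s)).
\end{equation}
\end{lemma}

\begin{proof}
First let $F$ be convex, translation invariant, $C^1$ and Lipschitz, with no condition on its sign or on $F(0)$. Put $k_i=\phi_\rho(X_i,X_{N+1})$. By \eqref{e:char} and \eqref{e:int}, the function $\E F(\bV)$ is locally absolutely continuous and
\[
\ddt\E F(\bV)=\sum_{i=1}^N\E[k_iP_i],\qquad P_i=(V_{N+1}-V_i)\cdot\nabla_iF(\bV).
\]
Let $\bV^{(i)}$ be the vector $\bV$ with $V_i$ replaced by $V_{N+1}$, and let $Q_i=F(\bV^{(i)})-F(\bV)$. Both $|P_i|$ and $|Q_i|$ are at most $C|V_{N+1}-V_i|$, and $P_i\leq Q_i$ by convexity. We have two cancellations:
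\[
\E[k_iQ_i]=0,\qquad \E[\phi(D_{N+1})Q_i]=0 .
\]
The first is \eqref{e:cons}, applied with the agents other than $i$ and $N+1$ held fixed. The second holds because exchanging agents $i$ and $N+1$ preserves $D_{N+1}$ and changes the sign of $Q_i$. Since $k_i\geq\phi(D_{N+1})$, it follows that
\[
\E[k_iP_i]=\E[k_i(P_i-Q_i)]\leq\E[\phi(D_{N+1})(P_i-Q_i)]=\E[\phi(D_{N+1})P_i].
\]
The weight no longer depends on $i$. Translation invariance gives $\sum_i\nabla_iF=0$, so by convexity
\[
\sum_{i=1}^NP_i=-\bV\cdot\nabla F(\bV)\leq F(0)-F(\bV).
\]
This proves \eqref{e:diss} for $F-F(0)$.

A Lipschitz $F$ as in the statement is the uniform limit of its mollifications, and $\phi$ is bounded, so \eqref{e:diss} holds for it. A general $F$ is the increasing limit of the Lipschitz functions $\inf_{\mathbf w}\{F(\mathbf w)+j|\cdot-\mathbf w|\}$, which satisfy the same hypotheses. We conclude by monotone convergence.
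\end{proof}

The first cancellation is the classical reason why convex entropies decrease under doubly stochastic dynamics. The second one is what converts the entropy production into a multiple of $F$ itself.

\begin{proposition}\label{p:hier}
For every $N\geq2$ the functional $\cL_N\in[0,\infty]$ defined in \eqref{e:LN} is non-increasing. Moreover,
\begin{equation}\label{e:hier}
\E\big[\Phi(\bar D_{N+1})-\Phi(D_{N+1}(0))\big]\leq\E\int_0^\infty\phi(D_{N+1})A_{N+1}\dd t\leq\frac{N+1}{N-1}\,\E A_N(0).
\end{equation}
\end{proposition}

\begin{proof}
Let $A^{(j)}$ be the velocity diameter of the first $N+1$ agents with agent $j$ removed. The diameter $A_{N+1}$ is attained by some pair, so $A^{(j)}=A_{N+1}$ for at least $N-1$ values of $j$. By exchangeability,
\[
\E[\phi(D_{N+1})A_N]=\frac1{N+1}\sum_{j=1}^{N+1}\E[\phi(D_{N+1})A^{(j)}]\geq\frac{N-1}{N+1}\,\E[\phi(D_{N+1})A_{N+1}].
\]
Lemma~\ref{l:diss} with $F=\max_{i,j}|v_i-v_j|$ now gives
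\[
\E A_N(t)+\frac{N-1}{N+1}\,\E\int_s^t\phi(D_{N+1})A_{N+1}\dd\tau\leq\E A_N(s).
\]
On the other hand, $|\dot D_{N+1}|\leq A_{N+1}$. So by \eqref{e:chain}, almost surely and for all $s\leq t$,
\[
\Phi(D_{N+1}(t))\leq\Phi(D_{N+1}(s))+\int_s^t\phi(D_{N+1})A_{N+1}\dd\tau .
\]
Both assertions follow from the last two inequalities.
\end{proof}

\begin{remark}
By monotone convergence, $\cL_N\to A+\Phi(D)$ as $N\to\infty$. So for conservative kernels \eqref{e:HL} is non-increasing even without (S).
\end{remark}

\subsection{Unconditional flocking theorem}

\begin{theorem}\label{t:flock}
Let $\mu$ be any weak solution satisfying \textup{(C)} and \eqref{e:below}, and assume \eqref{e:heavy}. Then
\begin{equation}\label{e:pairs}
\int_0^\infty|V-V'|\dd t<\infty\quad\text{almost surely},\qquad\text{and}\qquad\lim_{t\to\infty}\int|v-\bar v|\dd\mu(t)=0 .
\end{equation}
Moreover, there are a curve $\zeta(t)=t\bar v+o(t)$ and $\rho_\infty\in\cP(\R^n)$ such that $X(t)-\zeta(t)$ converges almost surely and
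\[
(x-\zeta(t),v)\#\mu(t)\to\rho_\infty\otimes\delta_{\bar v}\quad\text{narrowly as }t\to\infty .
\]
\end{theorem}

\begin{proof}
{\sc Step 1}: almost every pair flocks. Take $N=2$ in \eqref{e:hier}; the right hand side is finite. So $\Phi(\bar D_3)<\infty$ almost surely. By \eqref{e:heavy} this means $\bar D_3<\infty$, and then $\phi(\bar D_3)>0$. The same inequality gives
\[
\phi(\bar D_3)\int_0^\infty|V_1-V_2|\dd t\leq\int_0^\infty\phi(D_3)A_3\dd t<\infty\quad\text{almost surely}.
\]

{\sc Step 2}: alignment. By Lemma~\ref{l:diss}, $\E(A_2-L)_+$ is non-increasing for every $L\geq0$. The averages $Y_T=\frac1T\int_0^TA_2\dd t$ tend to zero almost surely by Step 1. Using Jensen's inequality,
\[
\E A_2(T)\leq\E Y_T\leq\E\min\{Y_T,L\}+\E(A_2(0)-L)_+ .
\]
Letting $T\to\infty$ and then $L\to\infty$, we find $\E|V-\bar v|\leq\E A_2\to0$.

{\sc Step 3}: the profile. By Step 1, $X-X'$ converges for almost every pair. By Fubini's Theorem we can fix one realization $\zeta$ of $X'$ such that $X-\zeta$ converges almost surely. Let $\rho_\infty$ be the law of the limit. The narrow convergence follows from this and Step 2. Finally, $(X(t)-X(0))/t\to\bar v$ in $L^1(\Sigma)$ by Step 2, while $(X(t)-X(0)-\zeta(t))/t\to0$ almost surely. Hence $\zeta(t)/t\to\bar v$.
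\end{proof}

Condition \eqref{e:heavy} cannot be relaxed. If $\phi_\rho=\phi(|x-y|)$ with $\int_0^\infty\phi<\infty$, two agents moving apart fast enough never align.

\subsection{Size of the flock and rate of alignment}
The next theorem is the counterpart of the bound $D\leq\bar D$ for unbounded flocks. It applies, for instance, to all power and exponential moments.

\begin{theorem}\label{t:size}
Under the assumptions of Theorem~\ref{t:flock}, for every convex non-decreasing $H:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{e:size}
\E\,H\Big(\Phi\big(\sup_{t\geq0}|X-X'|\big)\Big)\leq\int H\big(48(\Phi(|x|)+|v|)\big)\dd\mu_0 .
\end{equation}
If $\E\bar D_2^{\,q}<\infty$ for some $q\geq1$, then $(x-t\bar v)\#\rho(t)$ converges in $W_q$.
\end{theorem}

\begin{proof}
For a random variable $Y\geq0$ and $0\leq m\leq1$ put
\[
K_Y(m)=\int_0^\infty\min\{m,\mathbb P(Y>r)\}\dd r .
\]
For $0\leq p\leq1$ and integer $M\geq1$ we have $\frac12\min\{1,Mp\}\leq1-(1-p)^M\leq\min\{1,Mp\}$. This gives the standard estimate for the maximum of independent copies of $Y$:
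\begin{equation}\label{e:max}
\tfrac12MK_Y(1/M)\leq\E\max_{j\leq M}Y_j\leq MK_Y(1/M).
\end{equation}

Let $Y=\Phi(\bar D_2)$ and $Z=\Phi(|X(0)|)+|V(0)|$. A sample of $2M+1$ agents contains $M$ disjoint pairs, so $\Phi(\bar D_{2M+1})$ dominates $M$ independent copies of $Y$. Also, since $\Phi$ is subadditive, each of $\Phi(D_{2M+1}(0))$ and $A_{2M}(0)$ is at most $2\max_{i\leq3M}Z_i$. Thus \eqref{e:hier} with $N=2M$ gives
\[
\E\max_{j\leq M}Y_j\leq(2+3\cdot2)\,\E\max_{i\leq3M}Z_i .
\]
By \eqref{e:max}, $K_Y(\frac1M)\leq48K_Z(\frac1{3M})$. Given $0<m\leq1$, choose $M=\lfloor1/m\rfloor$, so that $\frac1{3M}\leq m\leq\frac1M$. We obtain
\[
K_Y(m)\leq48K_Z(m)=K_{48Z}(m).
\]

We finish with the Hardy-Littlewood-P\'olya majorization argument. For $a\geq0$ one has $K_Y(m)\leq am+\E(Y-a)_+$, with equality at $m=\mathbb P(Y>a)$. Therefore
\[
\E(Y-a)_+=\sup_m\,(K_Y(m)-am)\leq\E(48Z-a)_+ .
\]
Since $H(y)=H(0)+\int(y-a)_+\dd\nu(a)$ for a measure $\nu\geq0$ on $[0,\infty)$, this proves \eqref{e:size}.

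If $\E\bar D_2^{\,q}<\infty$, then $X(t)-t\bar v-\E X(0)=\E'[X-X']$ converges in $L^q(\Sigma)$ by \eqref{e:pairs} and dominated convergence. This implies convergence in $W_q$.
\end{proof}

Bounds on moments yield a rate. For the smooth Cucker-Smale kernel and $q=r=2$, the following exponent was obtained in \cite{Mar}.

\begin{lemma}\label{l:rate}
Let $\phi=\lambda\jap{\cdot}^{-\beta}$, $0<\beta\leq1$. Suppose $\sup_t\E|X-X'|^q<\infty$ and $\int|v|^p\dd\mu_0<\infty$, where $q\geq1$ and $p>1$. Then for $1\leq r<p$,
\[
\E|V-V'|^r\leq C\jap{t}^{-\sigma},\qquad\sigma=\frac q\beta\Big(1-\frac rp\Big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:diss}, both $y=\E A_2^r$ and $\E A_2^p$ are non-increasing. Let $\vartheta=\sigma/(1+\sigma)$. The numbers $\vartheta$, $\vartheta\beta/q$ and $(1-\vartheta)r/p$ add up to one. So by H\"older's inequality,
\[
y\leq\big(\E[\phi(D_3)A_2^r]\big)^{\vartheta}\big(\E\,\phi(D_3)^{-q/\beta}\big)^{\vartheta\beta/q}\big(\E A_2^p\big)^{(1-\vartheta)r/p}\leq C\big(\E[\phi(D_3)A_2^r]\big)^\vartheta .
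\]
Lemma~\ref{l:diss} then gives $\dot y\leq-cy^{1+1/\sigma}$ a.e. So, as long as $y>0$, the non-decreasing function $y^{-1/\sigma}$ has derivative at least $c/\sigma$ a.e., and the claim follows.
\end{proof}

\subsection{Exact moment condition}\label{ss:exact}
For power-like kernels the moment condition provided by Theorem~\ref{t:size} is also necessary.

\begin{theorem}\label{t:exact}
Let $\mu$ be a weak solution satisfying \textup{(C)} and $\lambda\jap{x-y}^{-\beta}\leq\phi_\rho(x,y)\leq\Lambda\jap{x-y}^{-\beta}$, $\lambda>0$. If $0\leq\beta<1$ and $q>1$, the following are equivalent:
\begin{itemize}
\item[(a)] $\int(|x|^q+|v|^{q/(1-\beta)})\dd\mu_0<\infty$;
\item[(b)] $(x-t\bar v)\#\rho(t)$, $t\geq0$, is a bounded family in $\cP_q$ which converges in $W_q$;
\item[(c)] $\sup_{t\geq0}\int|x-t\bar v|^q\dd\rho(t)<\infty$.
\end{itemize}
If $\beta=1$, then \textup{(c)} holds for all $q>1$ if and only if $\int(|x|^q+e^{q|v|})\dd\mu_0<\infty$ for all $q>1$.
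\end{theorem}

\begin{proof}
Take $\phi=\lambda\jap{\cdot}^{-\beta}$. For $\beta<1$, $1+\Phi(r)$ is comparable to $\jap{r}^{1-\beta}$. So (a) implies (b) by Theorem~\ref{t:size} with $H(y)=y^{q/(1-\beta)}$, and (b) contains (c). For $\beta=1$ we have $\Phi(r)=\lambda\log(r+\jap r)$, and $H(y)=e^{qy/\lambda}$ gives
\[
\E\bar D_2^{\,q}\leq\int(2\jap{x})^{48q}e^{48q|v|/\lambda}\dd\mu_0 ,
\]
which proves sufficiency in that case too.

Now assume (c). Replacing $(X,V)$ by $(X-t\bar v,V-\bar v)$ affects neither the equations in \eqref{e:char} nor the bounds on $k$. So we may assume that $\bar v=0$ and $\sup_t\E|X|^q<\infty$. Write $x=X(0)$, $v=V(0)$, and
\[
\dot V=-\st V+b,\qquad \st=\E'k,\qquad b=\E'[kV'].
\]
This damped form underlies the upper bounds on trajectories in \cite{Mar}; we use it to bound them from below. By \eqref{e:peetre},
\begin{equation}\label{e:sb}
c\jap{X}^{-\beta}\leq\st\leq C\jap{X}^{-\beta},\qquad|b|\leq h(t):=\Lambda\,\E|V-V'|,
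\end{equation}
where $h$ is bounded and deterministic. Set $g(t)=\exp\{-\int_0^t\st\}$ and $w=V-gv$. Then $\dot w=-\st w+b$ and $w(0)=0$, so
\begin{equation}\label{e:w}
|w(t)|+\int_0^t\st|w|\dd\tau\leq\int_0^th\dd\tau .
\end{equation}

{\sc Step 1}: fast agents travel far. We claim that there is $C_0$, depending only on $\lambda$ and the constants in \eqref{e:sb}, with the following property. Almost surely, for all $T,U>0$ such that
\begin{equation}\label{e:TU}
4\int_0^Th\dd t\leq U,\qquad C_0\Phi(UT)\leq U,
\end{equation}
we have
\begin{equation}\label{e:far}
|v|\geq U\quad\Longrightarrow\quad|X(T)-x|\geq UT/4 .
\end{equation}
Indeed, let $\theta=v/|v|$, and let $t_1\leq T$ be the largest time with $g(t_1)\geq\frac12$. By \eqref{e:w}, $\theta\cdot V\geq U/4$ on $[0,t_1]$. If $t_0$ minimizes $|\theta\cdot X|$ on this interval, then $|X(t)|\geq U|t-t_0|/4$ there. Hence
\[
\int_0^{t_1}\st\dd t\leq C\int_0^T\jap{Ut/4}^{-\beta}\dd t\leq C\,\frac{\Phi(UT)}{U}\leq\frac C{C_0}<\log2
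\]
for $C_0$ large. Thus $g(t_1)>\frac12$, so $t_1=T$ and \eqref{e:far} follows. By Chebyshev's inequality, \eqref{e:TU} therefore implies
\begin{equation}\label{e:tail}
\Sigma(|v|\geq U)\leq C(UT)^{-q}.
\end{equation}

{\sc Step 2}: $h$ is integrable for $\beta<1$. If $\beta=0$, then $h$ decays exponentially by Lemma~\ref{l:diss}. Let $0<\beta<1$. Call $\sigma\geq0$ admissible if $h(t)\leq C\jap{t}^{-\sigma}$ for some $C$, and let $\sigma_*$ be the supremum of the admissible exponents. Note that $0$ is admissible.

Suppose that $\sigma_*\leq1$, and take an admissible $\sigma<1$. Then \eqref{e:TU} holds for all $U\geq1$ with
\[
T=cU^\gamma,\qquad\gamma=\min\Big\{\frac1{1-\sigma},\frac\beta{1-\beta}\Big\},
\]
and $c$ small. By \eqref{e:tail}, $\E|v|^p<\infty$ for all $p<q(1+\gamma)$. Since $\frac1{1+\gamma}\leq1-\min\{\sigma,\beta\}$, Lemma~\ref{l:rate} with $r=1$ yields
\[
\sigma_*\geq\frac1\beta\Big(q-\frac1{1+\gamma}\Big)\geq\frac{q-1+\min\{\sigma,\beta\}}{\beta}\geq q-1+\sigma .
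\]
This is impossible once $\sigma>\sigma_*-(q-1)$. So $\sigma_*>1$, and $J=\int_0^\infty h\dd t<\infty$.

{\sc Step 3}: fast agents do not return. Let $\beta<1$ and $R=\sup_t\jap{X(t)}$. This quantity is almost surely finite. Indeed, by \eqref{e:pairs}, for almost every $X$ there is $r<\infty$ such that $\sup_t|X-X'|\leq r$ on a set of agents $X'$ of measure at least $\frac12$. Then $|X(t)|\leq r+2\E'|X'(t)|$.

If $|v|\geq\max\{1,4J\}$, apply \eqref{e:far} with $U=|v|$ and $T=cU^{\beta/(1-\beta)}$. We get
\begin{equation}\label{e:vR}
|v|^{1/(1-\beta)}\leq CR ,
\end{equation}
which is trivial for smaller $|v|$.

By \eqref{e:sb} and \eqref{e:w}, $\int_0^\infty|w|\dd t\leq CR^\beta$. So $X(t)-x$ stays within $CR^\beta$ of the vector $v\int_0^tg$, whose length is non-decreasing. Hence $|X(\tau)-x|\leq|X(t)-x|+CR^\beta$ for all $\tau\leq t$, and
\[
R\leq1+2|x|+\liminf_{t\to\infty}|X(t)|+CR^\beta .
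\]
Since $\beta<1$ and $R<\infty$, the last term can be absorbed. Fatou's Lemma and (c) then give $\E R^q<\infty$, and (a) follows from \eqref{e:vR}.

{\sc Step 4}: the case $\beta=1$. Assume (c) for all $q$. Since $h$ is bounded, \eqref{e:TU} holds with $T=cU$ for large $U$, so $\E|v|^2<\infty$ by \eqref{e:tail}. Lemma~\ref{l:rate} with $q=4$, $p=2$, $r=1$ shows that $h$ is integrable. Now \eqref{e:TU} holds for large $U$ with $UT=\sinh(U/(C_0\lambda))$. Thus $\Sigma(|v|\geq U)\leq C_qe^{-qU/(C_0\lambda)}$ for every $q$. As $C_0$ does not depend on $q$, all exponential moments of $v$ are finite.
\end{proof}

\begin{remark}
For $q=2$ and $0<\beta<1$, condition (a) and Lemma~\ref{l:rate} give $\int|v-\bar v|^2\dd\mu(t)\leq C\jap{t}^{-2}$. So (a) with $q=2$ is necessary and sufficient for weak flocking in the sense of \cite{HW1,Mar}.
\end{remark}

\subsection{The Motsch-Tadmor model}
The protocol \eqref{MT} is not conservative, but its remote agents follow the bulk of the flock at a rate independent of distance. This was used by Ha and Wang \cite{HW2}. The minorization \eqref{e:doeblin} and the system \eqref{e:ode} below are close to theirs. Their proof uses a second moment to show that the local average of the initial velocity is bounded. We replace that step by a drift condition of Harris type, cf.\ \cite{HM}, and apply Lemma~\ref{l:comp} with an unbounded barrier.

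\begin{theorem}\label{t:MT}
Let $\mu$ be a weak solution for the protocol \eqref{MT} with a Borel kernel satisfying \eqref{e:power}, and let $\mu_0\in\cP_1(\R^{2n})$. Put $\xi=1+|X(0)|+|V(0)|$, and fix $L\geq1$ such that $\E[\xi\one_{\xi>L}]\leq\lambda/(16\Lambda)$. Then there are $v_\infty\in\R^n$ with $|v_\infty|\leq C$ and a random vector $X_\infty$ such that, almost surely,
\begin{equation}\label{e:MTexp}
|V(t)-v_\infty|+|X(t)-tv_\infty-X_\infty|\leq Ce^{-\delta t}\xi,\qquad t\geq0 .
\end{equation}
Here $C,\delta>0$ depend only on $\Lambda/\lambda$ and $L$. In particular, if $\mu_0\in\cP_p$ for some $p\geq1$, then $(x-tv_\infty,v)\#\mu(t)$ converges exponentially in $W_p$ to $\rho_\infty\otimes\delta_{v_\infty}$, where $\rho_\infty$ is the law of $X_\infty$.
\end{theorem}

\begin{proof}
By \eqref{e:int}, $\E\jap{X}$ is bounded on finite time intervals. So \eqref{e:MTschur} gives (S), and also $|\dot V|\leq|V|+C_T\jap{X}$ on $[0,T]$. By Gr\"onwall's Lemma,
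\begin{equation}\label{e:apriori}
|V(t)|\leq C_T\,\xi,\qquad t\leq T .
\end{equation}
By the choice of $L$ we have $\Sigma(\xi\leq L)\geq\frac12$ and $\E\xi\leq m:=L+1$. Set
\[
\pi=\frac{\one_{\xi\leq L}}{\Sigma(\xi\leq L)},\qquad c_0=\frac{\lambda}{72m\Lambda}.
\]

{\sc Step 1}: a majorant system. Let $(a,d)$ solve
\begin{equation}\label{e:ode}
\dot a=-\frac{c_0}{d}\,a+e^{-t/2}d,\qquad\dot d=a,\qquad a(0)=0,\quad d(0)=4L .
\end{equation}
Then $a\geq0$ and $d\geq4L$. The function $a^*(t)=\max_{[0,t]}a$ satisfies $a^*(t)\leq\int_0^te^{-\tau/2}(4L+\tau a^*(\tau))\dd\tau$, so $a\leq8Le^4$. Thus the solution is global and $d\leq C\jap{t}$. Next, $\ddt(a+c_0\log d)=e^{-t/2}d$ is integrable, so $d\leq\bar d<\infty$. Returning to \eqref{e:ode}, we find $a\leq Ce^{-\delta t}$ with $\delta=c_0/\bar d<\frac12$.

Let $\kappa=c_0/d$, define $z$ by \eqref{e:z}, and put $\zeta(t)=\int_0^tz$ and $r=|X-\zeta|$. In Steps 2 and 3 we assume that, almost surely,
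\begin{equation}\label{e:boot}
r\leq d+4\xi\quad\text{on }[0,T].
\end{equation}

{\sc Step 2}: minorization and drift. If $\xi'\leq L$, then $|X'-\zeta|\leq2d$, and so
\begin{equation}\label{e:num}
\psi(X-X')\geq\lambda(r+3d)^{-\beta}.
\end{equation}
When $r\leq4d$, the bound $\rho*\psi\leq\Lambda$ gives $k\geq\lambda/(7\Lambda d)$ for such $X'$. When $r>4d$, all agents with $\xi'\leq r/16$ lie within $r/2$ of $\zeta$, and the remaining ones have mass at most $16m/r$. Since $\beta\leq1$,
\[
\rho*\psi(X)\leq\Lambda(r/2)^{-\beta}+16m\Lambda/r\leq18m\Lambda r^{-\beta},
\]
and \eqref{e:num} gives $k\geq\lambda/(36m\Lambda)$ for $\xi'\leq L$. In both cases,
\begin{equation}\label{e:doeblin}
\ell=k-\kappa\pi'\geq0 .
\end{equation}
Also, \eqref{e:num} and \eqref{e:boot} imply $\rho*\psi(X)\geq\lambda/(8(d+\xi))$. Using $\E'k=1$ we obtain
\begin{equation}\label{e:drift}
\E'[k\,\xi']\leq L+\frac{8\Lambda}{\lambda}(d+\xi)\,\E'[\xi'\one_{\xi'>L}]\leq L+\frac{d+\xi}2\leq d+\frac\xi2 .
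\end{equation}

{\sc Step 3}: the barrier. Let $B=a+e^{-t/2}\xi$. Then $B(0)\geq|V(0)|$. Since $\E'\ell=1-\kappa$, \eqref{e:drift} and \eqref{e:ode} give
\[
\E'[\ell(B'-B)]-\kappa B=e^{-t/2}\big(\E'[\ell\xi']-\xi\big)-\kappa a\leq e^{-t/2}\Big(d-\frac\xi2\Big)-\kappa a=\dot B .
\]
Lemma~\ref{l:comp}, applied to a countable dense set of directions, shows that on $[0,T]$
\begin{equation}\label{e:VB}
|V-z|\leq a+e^{-t/2}\xi,\qquad\text{and hence}\qquad r\leq d+3\xi .
\end{equation}

{\sc Step 4}: conclusion. The function $t\mapsto\|(r-d)_+/\xi\|_{L^\infty(\Sigma)}$ is continuous by \eqref{e:apriori}, and is at most $1$ initially. We have shown that if it is at most $4$ on $[0,T]$, then it is at most $3$ there. So \eqref{e:boot} and \eqref{e:VB} hold for all time. Then $|\dot z|\leq\kappa\,\E[\pi|V-z|]\leq Ce^{-\delta t}$, so $z$ converges exponentially to some $v_\infty$ with $|v_\infty|\leq C$. This proves the bound on $V$ in \eqref{e:MTexp}, and the bound on $X$ follows by integration.
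\end{proof}

\section{Existence of weak solutions}

For regular kernels, weak solutions with non-compact data were constructed in \cite{KMT,CY,Mar,HW2}. For rough kernels, \cite{Shv} treats all bounded protocols and compactly supported data in $L^p$, $p>1$. For the two classical protocols we can allow $p=1$ and unbounded support.

\begin{theorem}\label{t:exist}
Let $f_0$ be a probability density on $\R^{2n}$ with $|v|f_0\in L^1$. Consider either the protocol \eqref{CS}, or the protocol \eqref{MT} under \eqref{e:power} and the additional condition $|x|f_0\in L^1$. Then there is a global weak solution with data $f_0$ and $f(t)\in L^1(\R^{2n})$ for all $t$.
\end{theorem}

\subsection{Approximation scheme}
Let $\psi_j$ be the convolution of $\psi$ with an even mollifier supported in the ball of radius $1/j$. Then $\psi_j\to\psi$ a.e.\ and $0\leq\psi_j\leq\|\psi\|_\infty$. In the case \eqref{MT}, $\psi_j$ satisfies \eqref{e:power} with constants $\lambda/2$ and $2\Lambda$. Let $f_0^j$ be the normalized restriction of $f_0$ to the ball of radius $j$, so that $f^j_0\leq2f_0$ for large $j$.

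For smooth kernels and compactly supported data, the classical theory \cite{CCR,Shv-EA} provides a global compactly supported solution $f^j$, which is the push-forward of $f_0^j$ by a flow of diffeomorphisms. The divergence of the transport field is $-n\st_{\rho^j}\geq-nS$, where $S=\max\{1,\|\psi\|_\infty\}$. So for any Borel set $E$,
\[
\int_Ef^j(t)\leq2\sup\Big\{\int_{\tilde E}f_0:\ |\tilde E|\leq e^{nSt}|E|\Big\}.
\]

Next, $\int_{|v|>L}|v|f^j(t)\to0$ as $L\to\infty$, uniformly in $j$ and $t$. For \eqref{MT} this follows from \eqref{e:MTexp}, whose constants can be taken independent of $j$. For \eqref{CS} the mean velocities $\bar v_j$ are bounded, and Jensen's inequality and Lemma~\ref{l:diss} give
\[
\int(|v-\bar v_j|-L)_+f^j(t)\leq4\iint(|v-v'|-L)_+f_0f_0' .
\]
In both cases $\E|X(t)-X(0)|\leq Ct$, which gives tightness in $x$.

\subsection{Passing to the limit}
By the Dunford-Pettis Theorem, the set $\{f^j(t)\}_{j,\,t\leq T}$ is weakly precompact in $L^1$. The forces $\cA_j(f^j)$ are locally bounded in $(t,x,v)$ uniformly in $j$; for \eqref{MT} see \eqref{e:MTschur}. So the pairings of $f^j(t)$ with any test-function are equi-Lipschitz on $[0,T]$. A diagonal argument yields a subsequence and a narrowly continuous family of probability densities $f(t)$ such that
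\[
f^j(t)\rightharpoonup f(t),\qquad vf^j(t)\rightharpoonup vf(t)\qquad\text{weakly in $L^1$, for every }t .
\]

We use a standard consequence of Egorov's Theorem: if $g_j\rightharpoonup g$ in $L^1$, and $h_j\to h$ a.e.\ with a uniform bound, then $\int g_jh_j\to\int gh$. Taking $h_j=\psi_j(x-\cdot)$, we see that the convolutions of $\psi_j$ with the density and with the momentum converge at every $(t,x)$. The limiting denominator in \eqref{MT} is positive. So $\cA_j(f^j)\to\cA(f)$ pointwise and locally boundedly.

A second use of the same fact, followed by dominated convergence in time, allows us to pass to the limit in $\cA_j(f^j)f^j$. The first bound in \eqref{e:int} is inherited from $f^j$. So is the local bound on the first spatial moment in the case \eqref{MT}. Hence (S) holds, and with it the second bound in \eqref{e:int}. This proves Theorem~\ref{t:exist}.\qed

\section{Applications}\label{s:app}

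\subsection{Rough and singular protocols}
Let $\psi$ be bounded and even, with $\psi(x)\geq\phi(|x|)$ and $\phi$ satisfying \eqref{e:heavy}. An example beyond the power-law range is $\phi(r)=[(2+r)\log(2+r)]^{-1}$. By Theorems~\ref{t:exist} and~\ref{t:flock}, the model \eqref{CS} has a global solution from every density with finite first velocity moment, and every such solution flocks. For compactly supported data the alignment is exponential by Theorem~\ref{t:compact}.

The $\gamma$-protocols of \cite{Shv} with $\gamma_1,\gamma_2\geq0$ satisfy
\[
\phi_\rho(x,y)=\frac{\psi(x-y)}{(\rho*\psi(x))^{\gamma_1}(\rho*\psi(y))^{\gamma_2}}\geq\|\psi\|_\infty^{-\gamma_1-\gamma_2}\,\psi(x-y).
\]
Theorem~\ref{t:compact} applies to all their solutions of Schur class with compactly supported data. If $\gamma_1=\gamma_2$ the kernel is symmetric, and Theorems~\ref{t:flock} and~\ref{t:size} apply to all weak solutions. The last two theorems also cover weak solutions for the singular kernels $|x-y|^{-\beta}$, $0<\beta\leq1$.

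\subsection{Non-conservative protocols}
In Theorem~\ref{t:flock} one cannot replace (C) by (S), even if the kernel does not decay and the data have any prescribed number of moments.

\begin{example}
Let $n=1$ and $p>1$. For an absolutely continuous $\rho$ with distribution function $F_\rho$, let $\eta=2\min\{F_\rho,1-F_\rho\}$. Say that $x$ follows $y$ if $F_\rho(x)-\frac12$ and $F_\rho(y)-\frac12$ have the same sign and $\frac12\eta(x)<\eta(y)<\eta(x)$. Define
\[
\phi_\rho(x,y)=\begin{cases}1+c_p/\eta(x),&\text{if $x$ follows $y$},\\ 1,&\text{otherwise},\end{cases}
\qquad\text{where}\quad\frac{c_p}2\int_{1/2}^1(\tau^{-1/p}-1)\dd\tau=1 .
\]
On each side of the median, the image of $\rho$ under $\eta$ has density $\frac12$ on $(0,1)$. So $\st_\rho\leq1+\frac14c_p$ and $\st_\rho^*\leq1+\frac12c_p\log2$ for all such $\rho$.

Let $v$ be a symmetric random variable with $\mathbb P(|v|>r)=r^{-p}$ for $r\geq1$, and let $\mu(t)$ be the law of $((1+t)v,v)$. It has finite moments of all orders below $p$, and $\eta((1+t)v)=|v|^{-p}$. Hence, $\mu(t)$-almost everywhere,
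\[
\cA(\mu)=-v+v\,\frac{c_p}2\int_{1/2}^1(\tau^{-1/p}-1)\dd\tau=0 .
\]
So this freely streaming measure is a weak solution. It satisfies (S) and $\phi_\rho\geq1$, yet it disperses and never aligns.
\end{example}

Without compact support, then, non-conservative protocols need some additional structure, such as that used in Theorem~\ref{t:MT}. We do not know whether unconditional flocking holds for \eqref{MT} with heavy tails that are not power-like, or for the other $\gamma$-protocols with $\gamma_1\neq\gamma_2$.

\end{document}
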